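\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathcal P}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\low}{low}

\title[Networks and Pl\"ucker equations for flag varieties]
{Network parameterizations and Pl\"ucker equations for partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Talaska and Williams parameterized each Deodhar component of the Grassmannian by a network, and described it by the vanishing and nonvanishing of Pl\"ucker coordinates. We extend their networks to all partial flag varieties of type $A$, using Go-diagrams drawn on Rothe diagrams.

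We then determine exactly how far the description by Pl\"ucker coordinates extends. For any flag variety $G/P$, any equivariant embedding and any reduced word, we give a necessary and sufficient condition for the Deodhar components to be cut out by canonical basis coordinates. When the condition fails, no other linear coordinates work. We deduce the smallest embedding of each $G/P$ which works for all words, and we classify the flag varieties having a Deodhar decomposition into unions of matroid strata.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Postnikov \cite{Pos} parameterized the cells of the totally non-negative Grassmannian by planar networks. Talaska and Williams \cite{TW} extended this picture to the whole Grassmannian over a field $\K$. There the cells are replaced by Deodhar components \cite{Deo1,Deo2}, which are indexed by the \emph{Go-diagrams} of Kodama and Williams \cite{KW}. The main theorem of \cite{TW} has two parts. Each component is parameterized, in echelon form, by the weight matrix of a network drawn on its Go-diagram. Each component is also defined by the vanishing and nonvanishing of Pl\"ucker coordinates, and so is a union of matroid strata.

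Every flag variety $G/P$ has Deodhar decompositions, one for each choice of a reduced word for each Schubert cell. It is natural to ask for which flag varieties, and for which words, the two parts of the theorem remain true. In this paper we extend the first part to all partial flag varieties of type $A$, and we answer the question for the second part in all types.

Let $M$ be the set of nodes of the Dynkin diagram which defines $P$. By \emph{Pl\"ucker coordinates of degree} $\lambda=\sum_{l\in M}\lambda_l\omega_l$ we mean coordinates with respect to the canonical basis of the representation $V(\lambda)$. In type $A$, those of fundamental degree are the usual minors. Our results are summarized below; see Theorems \ref{th:main}, \ref{th:characterize}, \ref{th:converse}, \ref{th:allwords} and \ref{th:classify} for precise statements.

\begin{theorem*}
Let $\K$ be a field, assumed infinite in the ``only if'' assertions, and let $G$ be a split, simple, simply connected group over $\K$.
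\begin{itemize}
\item Each point of a partial flag variety of type $A$ is represented by the weight matrix of exactly one weighted network on a Go-diagram, and this network can be computed explicitly. The points with a given diagram form a Deodhar component.
\item In any $G/P$, the Deodhar components of a reduced word are defined by the vanishing and nonvanishing of Pl\"ucker coordinates of prescribed degrees if and only if the word satisfies the inequalities of Definition \ref{def:admissible}. In that case one coordinate per letter suffices inside the Schubert cell.
\item The coordinates of a single degree $\lambda$ work for all reduced words if and only if $\lambda_l\ge d_l$ for all $l\in M$, where $d_l\le 6$ is given in Table \ref{tab:d}. In type $A$ the minimal projective embedding always works.
\item Some Deodhar decomposition of $G/P$ is defined by Pl\"ucker coordinates of fundamental degrees if and only if either $G$ has type $A$ and $M$ is an interval, or $G$ has type $C_n$ and $M=\{p,p+1,\dots,n\}$. Some Deodhar decomposition consists of unions of matroid strata if and only if the first alternative holds.
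\end{itemize}
\end{theorem*}

For a Grassmannian we recover both parts of the theorem of \cite{TW}. The following example shows a feature which does not occur there.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\foreach \x/\y in {1/1,2/1,3/1,1/2,1/3}
  {\draw (\x-.5,\y-.5) rectangle (\x+.5,\y+.5);}
\foreach \x/\y in {1/1,2/1,1/2} {\node at (\x,\y) {\Large $+$};}
\draw (3,1) circle (.22);
\fill (1,3) circle (.22);
\begin{scope}[xshift=5cm,>=stealth]
\foreach \x in {1,2,3,4}
  {\fill (\x,0) circle (.06); \node[below] at (\x,0) {$\x$};}
\foreach \x/\y in {4/1,2/2,3/3}
  {\fill (\x,\y) circle (.06); \node[right] at (\x,\y) {$\y$};}
\foreach \x/\y in {1/1,2/1,1/2} {\fill (\x,\y) circle (.06);}
\fill (1,3) circle (.13);
\begin{scope}[->,shorten >=3pt]
\draw (4,1)--node[above,pos=.75]{$a_2$}(2,1);
\draw (2,1)--node[above]{$a_3$}(1,1);
\draw (2,2)--node[above]{$a_4$}(1,2);
\draw (3,3)--node[above]{$c_5$}(1,3);
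\draw (4,1)--(4,0); \draw (3,3)--(3,0);
\draw (2,2)--(2,1); \draw (2,1)--(2,0);
\draw (1,3)--(1,2); \draw (1,2)--(1,1); \draw (1,1)--(1,0);
\end{scope}
\end{scope}
\end{tikzpicture}
\caption{A Go-diagram of shape $4231$ and its network. The fourth source is not needed and is omitted.}
\label{fig:intro}
\end{figure}

\begin{example}\label{ex:intro}
Consider flags $F_1\subset F_3\subset\K^4$. The network in Figure \ref{fig:intro} has weight matrix
\[
\begin{pmatrix}
a_2a_3&a_2&0&1\\ a_3+a_4&1&0&0\\ c_5&0&1&0
\end{pmatrix}.
\]
Let $F_r$ be the span of the first $r$ rows. As the $a_i$ range over $\K^*$ and $c_5$ over $\K$, these flags fill out the Deodhar component
\[
\Delta_3=0,\qquad \Delta_1\Delta_2\Delta_4\Delta_{234}\neq0,\qquad
\Delta_1\Delta_{234}-\Delta_2\Delta_{134}\neq0 .
\]
The last expression is not a Pl\"ucker coordinate of $F_1$ or of $F_3$, but it is a Pl\"ucker coordinate of degree $\omega_1+\omega_3$, up to sign.
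\end{example}

We use the work of Marsh and Rietsch \cite{MR}. They parameterized Deodhar components in all types by products of group elements, which are not in echelon form. They also described the components by generalized minors of an auxiliary unipotent element. Our problem is to decide when those minors are linear coordinates on $G/P$ itself. The idea of using canonical basis coordinates of large degree on $G/P$ comes from Lusztig's work on total positivity \cite{Lus}. To compare coordinates of different degrees we combine a theorem of Kashiwara \cite{Kas}, in the form used by Kimura and Oya \cite{KO}, with the presentation of Demazure modules due to Joseph \cite{Jos} and Polo \cite{Pol}.

Since \cite{TW}, Marcott \cite{Mar} has studied the combinatorics of Go-diagrams, and Singh \cite{Sin} has found a second network parameterization of the Grassmannian. Combinatorial models for totally non-negative cells have been given by Karpman \cite{Kar} for the Lagrangian Grassmannian, and by Boretsky \cite{Bor} and Rizer and Yip \cite{RY} for complete flags. For complete flags of type $A$ and special words, a description of the Deodhar components by ranks of submatrices is known; see \cite{KLR} and the discussion of unipeak words in \cite{Spe}. The two families in the last item of the theorem also arise when Lusztig positivity is compared with Pl\"ucker positivity, in work of Bloch and Karp \cite{BK} and of Barkley, Boretsky, Eur and Gao \cite{BBEG}. In particular, in type $A$ over $\mathbb R$, the necessity of the interval condition already follows from \cite[Theorem 1.2]{BK}.

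Our networks are confined to type $A$, and they use one particular word for each Schubert cell. Proposition \ref{prop:nonetwork} shows that some restriction on the word is unavoidable, but we do not classify the words which admit such networks.

The paper is organized as follows. Section \ref{sec:background} fixes notation. Section \ref{sec:main} constructs the networks and states the parameterization theorem. Section \ref{sec:Deodhar} reviews Deodhar components, and Section \ref{sec:proof} proves the parameterization theorem. Section \ref{sec:Plucker} gives the criterion for a description by Pl\"ucker coordinates, and Section \ref{sec:classify} derives the classifications.

\section{Background on flag varieties}\label{sec:background}

\subsection{The Schubert decomposition}
Let $G$ be a split, simple, simply connected group over $\K$, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$, root system $\Phi$, and Weyl group $W$. The simple roots $\alpha_i$ and fundamental weights $\omega_i$, for $i\in I$, are numbered as in Bourbaki, and we regard $B_2$ as $C_2$. We write $x_\beta(t)$ for the root subgroups, and set $x_i=x_{\alpha_i}$, $y_i=x_{-\alpha_i}$ and $\dot s_i=x_i(-1)y_i(1)x_i(-1)$. Multiplying along a reduced word defines $\dot w$ for $w\in W$.

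Fix a nonempty set $M\subset I$ of \emph{marked} nodes. The unmarked nodes determine a parabolic subgroup $P\supset B$, with Weyl group $W_P$ and Levi root system $\Phi_P$. The set $W^P$ of minimal representatives of $W/W_P$ consists of those $w$ for which $w\Phi_P^+\subset\Phi^+$. The variety $G/P$ is the disjoint union of the \emph{Schubert cells}
\[
\Omega_w=U\dot wP/P,\qquad w\in W^P,
\]
and the projection $U\dot wB/B\to\Omega_w$ is an isomorphism.

If $G=\mathrm{SL}_n$ and $B$ is upper triangular, then $G/P$ is the variety $Fl_{M;n}$ of flags $(F_r)_{r\in M}$ in $\K^n$ with $\dim F_r=r$. We write $[j]=\{1,\dots,j\}$, $w[r]=\{w(1),\dots,w(r)\}$ and $E_j=\langle e_1,\dots,e_j\rangle$.

\subsection{Pl\"ucker coordinates and matroid strata}
For a dominant weight $\lambda$, let $V(\lambda)$ be the Weyl module over $\K$, with its canonical basis specialized at $q=1$. For $\mu=u\lambda$, the canonical basis vector of weight $\mu$ is $\eta_\mu=\dot u\eta_\lambda$. Thus $\eta_\mu$ is defined for every weight $\mu$. For $\nu\in W\mu$ and $g\in G$, the \emph{generalized minor} $\Delta_{\nu,\mu}(g)$ is the coefficient of $\eta_\nu$ in $g\eta_\mu$.

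\begin{definition}
Let $\lambda=\sum_{l\in M}\lambda_l\omega_l$ be dominant. The \emph{Pl\"ucker coordinates of degree $\lambda$} of $gP$ are the coordinates of $g\eta_\lambda$ in the canonical basis, taken up to a common scalar. For $\nu\in W\lambda$, the coefficient $\Delta_\nu$ of $\eta_\nu$ is called \emph{extremal}. A \emph{set of degrees} is a finite set $\Lambda$ of such weights, such that each $l\in M$ has $\lambda_l>0$ for some $\lambda\in\Lambda$. The set of \emph{fundamental degrees} is $\Lambda_0=\{\omega_l: l\in M\}$.
\end{definition}

Two points lie in the same \emph{matroid stratum} \cite{GS} if the same extremal coordinates of fundamental degrees vanish at both. In type $A$, the canonical basis of $V(\omega_r)=\bigwedge^r\K^n$ is the standard one, and all its coordinates are extremal. We then identify weights in $W\omega_r$ with $r$-element subsets of $[n]$.

For $z\in U$, the vector $z\eta_{w\lambda}-\eta_{w\lambda}$ involves only weights greater than $w\lambda$ in the dominance order. Also $w\in W^P$ is determined by the weights $w\lambda$ for $\lambda\in\Lambda$. Hence, for any set of degrees, $\Omega_w$ is defined by
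\begin{equation}\label{eq:Schubert}
\Delta_{w\lambda}\ne0,\qquad \Delta_\nu=0\ \text{ for all }\nu\in W\lambda\text{ with }\nu\not\geq w\lambda\qquad(\lambda\in\Lambda).
\end{equation}

\section{Network parameterizations from Go-diagrams}\label{sec:main}

\subsection{Diagrams and networks}
The \emph{Rothe diagram} of $w\in\mathfrak S_n$ is the set of boxes
\[
\{(r,j)\ :\ j<w(r),\ j\notin w[r]\}.
\]
We number the rows $r$ from bottom to top, and the columns $j$ from left to right. A \emph{diagram of shape $w$} is a filling of these boxes with pluses $+$, black stones $\bullet$ and white stones $\circ$. The \emph{reading order} takes the rows from bottom to top, and each row from right to left.

\begin{definition}\label{def:network}
The \emph{network} $N_D$ of a diagram $D$ of shape $w$ is built as follows.
\begin{itemize}
\item For $r,j\in[n]$, place the source $r$ at position $(r,w(r))$ and the sink $j$ at position $(0,j)$. Place a vertex at each plus and each black stone.
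\item Each plus or black stone receives an edge from the nearest plus or source to its right. If it lies in the $k$th box, this edge has weight $a_k\in\K^*$ for a plus, and $c_k\in\K$ for a black stone.
\item Each source, plus or black stone sends an edge of weight $1$ to the nearest plus or sink below it.
\end{itemize}
The \emph{weight matrix} $A_D$ is the $n\times n$ matrix whose $(r,j)$ entry is the sum, over all directed paths from the source $r$ to the sink $j$, of the product of the edge weights.
\end{definition}

Since paths travel left and down, the $r$th row $f_r$ of $A_D$ satisfies the echelon condition
\begin{equation}\label{eq:echelon}
f_r\in e_{w(r)}+E_{w(r)-1}.
\end{equation}
So the subspaces $\langle f_1,\dots,f_r\rangle$ form a flag in $U\dot wB/B$. We say that $A_D$ \emph{represents} this flag and its image in $Fl_{M;n}$.

\subsection{Distinguished subexpressions and Go-diagrams}
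Let $\bw=s_{i_1}\cdots s_{i_m}$ be a reduced word in any Weyl group, and let $w_{(k)}=s_{i_1}\cdots s_{i_k}$. A \emph{subexpression} $\bv$ is a sequence $v_{(0)}=1,v_{(1)},\dots,v_{(m)}$ with $v_{(k)}\in\{v_{(k-1)},v_{(k-1)}s_{i_k}\}$. It is \emph{distinguished} if $v_{(k)}=v_{(k-1)}s_{i_k}$ whenever $v_{(k-1)}s_{i_k}<v_{(k-1)}$. Let $J^\circ_\bv$, $J^+_\bv$ and $J^\bullet_\bv$ be the sets of $k$ for which $v_{(k)}$ is respectively greater than, equal to, and less than $v_{(k-1)}$.

Now label the box $(r,j)$ of the Rothe diagram of $w$ by $s_i$, where $i=|w[r-1]\cup[j]|$. Listing the labels in the reading order gives the \emph{row word} of $w$. In one-line notation, row $r$ moves the value $w(r)$ leftwards into position $r$, and the box $(r,j)$ moves it past the smaller value $j$. So the row word is a reduced word for $w$. If $(r,j)$ is the $k$th box and has label $s_i$, then
\begin{equation}\label{eq:sets}
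\begin{aligned}
w_{(k)}[i-1]&=w[r-1]\cup[j-1], &\qquad w_{(k-1)}[i]&=w[r-1]\cup[j],\\
w_{(k)}[i]&=w[r]\cup[j-1], & w_{(k)}[i+1]&=w[r]\cup[j].
\end{aligned}
\end{equation}

\begin{definition}
Let $\bv$ be a distinguished subexpression of the row word of $w$. Its \emph{Go-diagram} is the diagram of shape $w$ whose $k$th box contains $\circ$, $+$ or $\bullet$ according as $k$ lies in $J^\circ_\bv$, $J^+_\bv$ or $J^\bullet_\bv$.
\end{definition}

For instance, Figure \ref{fig:intro} comes from the subexpression $s_3\,1\,1\,1\,s_3$ of $s_3s_2s_1s_2s_3$.

\subsection{The parameterization theorem}
The Deodhar components $\PP_{\bv,\bw}$ are defined in the next section.

\begin{theorem}\label{th:main}
Let $G/P=Fl_{M;n}$, let $\bw$ be the row word of $w\in W^P$, and let $D$ be the Go-diagram of a distinguished subexpression $\bv$. The map sending the weights of $N_D$ to the flag represented by $A_D$ is an isomorphism
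\[
(\K^*)^{J_\bv^+}\times\K^{J_\bv^\bullet}\longrightarrow\PP_{\bv,\bw}.
\]
Consequently each point of $Fl_{M;n}$ is represented by exactly one weighted network on a Go-diagram with shape in $W^P$.
\end{theorem}

\begin{remark}
Suppose $M=\{p\}$. Delete the empty columns $w(1),\dots,w(p)$, and reverse the labeling of $[n]$. The Rothe diagram becomes a Young diagram, and our Go-diagrams and networks become those of \cite{TW}, with the edge from the source $r$ to the sink $w(r)$ playing the role of the empty path. The signs in the weight matrix of \cite{TW} are obtained by negating the weight of a horizontal edge once for each deleted column that it crosses. So Theorem \ref{th:main} contains the parameterization theorem of \cite{TW}, which we will not use in the proof.
\end{remark}

\section{The Deodhar decomposition}\label{sec:Deodhar}

In this section $G/P$ is arbitrary. Let $\bw=s_{i_1}\cdots s_{i_m}$ be a reduced word for $w\in W^P$. For $z\in U$, the coset $z\dot w_{(k)}U$ depends only on the point $z\dot wP$, because $U\cap\dot wU\dot w^{-1}\subset\dot w_{(k)}U\dot w_{(k)}^{-1}$. Following \cite{Deo1,Deo2,MR}, the \emph{Deodhar component} of a distinguished subexpression $\bv$ is
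\[
\PP_{\bv,\bw}=\{z\dot wP\ :\ z\in U,\ z\dot w_{(k)}\in B^-\dot v_{(k)}B\text{ for all }k\}.
\]
These sets partition $\Omega_w$. A choice of one reduced word for each $w\in W^P$ gives a \emph{Deodhar decomposition} of $G/P$. We write $\PP_{\mathbf 1,\bw}$ for the open component, in which every $v_{(k)}$ equals $1$. Put
\[
\gamma_k=w_{(k)}\omega_{i_k},\qquad \nu_k=v_{(k-1)}\omega_{i_k}.
\]
We call the $\gamma_k$ the \emph{chamber weights} of $\bw$. None of them is dominant, and every non-dominant weight of the form $w_{(k)}\omega_i$ is among them.

The next result is due to Marsh and Rietsch \cite{MR}. We include a proof for completeness.

\begin{proposition}\label{prop:MR}
The point $z\dot wP$ lies in $\PP_{\bv,\bw}$ if and only if $\Delta_{\nu_k,\gamma_k}(z)=0$ for $k\in J_\bv^\circ$ and $\Delta_{\nu_k,\gamma_k}(z)\neq0$ for $k\in J_\bv^+$. The minors with $k\notin J_\bv^\circ$ give an isomorphism $\PP_{\bv,\bw}\to(\K^*)^{J_\bv^+}\times\K^{J_\bv^\bullet}$. None of the $m$ minors vanishes identically on $U$.
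\end{proposition}

\begin{proof}
Let $g_k=x_{i_1}(\xi_1)\dot s_{i_1}\cdots x_{i_k}(\xi_k)\dot s_{i_k}$. Then $\xi\mapsto g_mP$ is an isomorphism $\K^m\to\Omega_w$. If $g_m=z\dot w$, then $g_k\in z\dot w_{(k)}U$.

Put $i=i_k$, and suppose that $g_{k-1}\in B^-\dot vB$. Write $g_{k-1}=y\dot vb$, with $y\in U^-\cap\dot vU^-\dot v^{-1}$ and $b\in B$ depending regularly on $g_{k-1}$. We have $b\,x_i(\xi_k)\dot s_i=x_i(t)\dot s_ib'$, where $t$ is an affine function of $\xi_k$ with invertible slope, and the $T$-component of $b'\in B$ does not depend on $\xi_k$. Hence
\[
g_k=y\dot v\,x_i(t)\dot s_i\,b',\qquad \Delta_{v\omega_i,\gamma_k}(z)=\omega_i(b')\,t.
\]
So this minor can replace $\xi_k$ as a coordinate. If $vs_i<v$, then $\dot vx_i(t)\dot v^{-1}\in U^-$, and $g_k\in B^-\dot v\dot s_iB$ for all $t$. Suppose $vs_i>v$. Then $g_k\in B^-\dot v\dot s_iB$ for $t=0$. For $t\ne0$ we have $x_i(t)\dot s_iB=y_i(t^{-1})B$, so $g_k\in B^-\dot vB$. All assertions follow by induction on $k$.
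\end{proof}

\section{Proof of the parameterization theorem}\label{sec:proof}

\subsection{Adding one row at a time}
For a nonzero vector $x\in\K^n$, let $\low(x)$ be the position of its first nonzero entry. For a subspace $F$, let $\low(F)=\{\low(x):0\neq x\in F\}$. A flag lies in $B^-\dot vB/B$ exactly when $\low(F_i)=v[i]$ for all $i$. Call a basis \emph{staggered} if $\low$ takes distinct values on it. The value of $\low$ on a linear combination of such vectors is the least of its values on the vectors which occur.

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $U\dot wB/B\to\Omega_w$ is an isomorphism, we may assume that $P=B$.

We first record a recursion for the weight matrix. Let $C_r=[n]\setminus w[r]$. For $j\in C_r$, take the highest plus or sink of column $j$ lying in a row at most $r$. Let $u_j^r\in\K^n$ be the vector whose entries enumerate the weighted paths from that vertex to the sinks. Then $u_j^0=e_j$ and $u_j^r\in e_j+E_{j-1}$.

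Fix a row $r$, and let $h$ range over $C_{r-1}$. Let $t_h$ be the weight of the unique horizontal path from the source $r$ to $(r,h)$, or $0$ if there is no such path. Sorting paths by the place where they leave row $r$ gives
\begin{equation}\label{eq:recursion}
f_r=\sum_h t_hu_h^{r-1},\qquad
u_j^r=\begin{cases}
t_j^{-1}\sum_{h\le j}t_hu_h^{r-1}&\text{if $(r,j)$ contains a plus,}\\[2pt]
u_j^{r-1}&\text{otherwise.}
\end{cases}
\end{equation}
We have $t_{w(r)}=1$, and $t_h=0$ for $h>w(r)$. The edge from $(r,j')$ to $(r,j)$ has weight $t_j/t_{j'}$. So choosing the weights in row $r$ is the same as choosing $t_j\in\K$ for each box $(r,j)$, subject to
\begin{equation}\label{eq:t}
t_j\neq0\text{ at each plus},\qquad t_j=0\text{ at each white stone}.
\end{equation}

Now let $F_\bullet=z\dot wB$ with $z\in U$. Let $\bv'$ be the subexpression indexing its Deodhar component, and let $D'$ be the Go-diagram of $\bv'$. We prove the following statements by induction on $r$.
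\begin{enumerate}
\item[(a)] The diagrams $D'$ and $D$ agree in rows $1,\dots,r$ if and only if the weights in these rows of $N_D$ can be chosen so that $F_s=\langle f_1,\dots,f_s\rangle$ for all $s\le r$. Such weights are unique.
\item[(b)] In that case $\K^n$ has a staggered basis consisting of a basis of $F_r$ and vectors $\tilde u_j^r\in u_j^r+F_r$ for $j\in C_r$.
\end{enumerate}
Both are clear for $r=0$. For the inductive step, we may assume that the equivalent conditions in (a) hold for $r-1$.

The vectors $f_1,\dots,f_{r-1}$ and $u_h^{r-1}$ are, in some order, the columns of an upper unitriangular matrix. Hence
\begin{equation}\label{eq:span}
F_{r-1}+E_j=F_{r-1}\oplus\langle u_h^{r-1}:h\le j\rangle .
\end{equation}
Expanding $ze_{w(r)}$ in this basis, we find unique scalars $t_h$, with $t_{w(r)}=1$ and $t_h=0$ for $h>w(r)$, such that $\sum_ht_hu_h^{r-1}$ spans $F_r$ modulo $F_{r-1}$. To prove (a), we must show that $D'$ and $D$ agree in row $r$ if and only if these scalars satisfy \eqref{eq:t}.

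For $1\le j\le w(r)$ put
\[
\sigma(h)=\low(\tilde u_h^{r-1}),\qquad g_j=\sum_{h\ge j}t_h\tilde u_h^{r-1},\qquad \tau(j)=\low(g_j).
\]
Thus $\tau(j)=\min\{\sigma(h):h\ge j,\ t_h\ne0\}$. For $0\le j<w(r)$, equation \eqref{eq:span} gives
\begin{align*}
\low(F_{r-1}+E_j)&=\low(F_{r-1})\sqcup\{\sigma(h):h\le j\},\\
\low(F_r+E_j)&=\low(F_{r-1}+E_j)\sqcup\{\tau(j+1)\}.
\end{align*}
Note that $z$ carries the coordinate subspace indexed by $w[s]\cup[j]$ to $F_s+E_j$. So if $(r,j)$ is the $k$th box and has label $s_i$, then \eqref{eq:sets} shows that
\[
v'_{(k-1)}(i)=\sigma(j),\qquad v'_{(k-1)}(i+1)=\tau(j+1),\qquad v'_{(k)}(i)=\tau(j).
\]
Therefore the box $(r,j)$ of $D'$ contains
\begin{equation}\label{eq:rule}
\begin{cases}
\bullet&\text{if }\sigma(j)>\tau(j+1),\\
\circ&\text{if }\sigma(j)<\tau(j+1)\text{ and }t_j=0,\\
+&\text{if }\sigma(j)<\tau(j+1)\text{ and }t_j\neq0.
\end{cases}
\end{equation}
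In a Go-diagram, whether a box contains a black stone is determined by the earlier boxes. So the first box of row $r$ at which $D$ and $D'$ differ, if there is one, contains a plus in one and a white stone in the other. By \eqref{eq:rule}, condition \eqref{eq:t} then fails there. Conversely, if the rows agree, then \eqref{eq:rule} gives \eqref{eq:t}. This proves (a).

For (b), put $j_0=w(r)$, and let $j_1>\dots>j_q$ be the columns of the pluses in row $r$. By \eqref{eq:rule}, we have $\tau(j_p+1)=\sigma(j_{p-1})$ for $1\le p\le q$, and $\tau(1)=\sigma(j_q)$. Adjoin $g_1$ to the given basis of $F_{r-1}$ to obtain a basis of $F_r$. By \eqref{eq:recursion} we may take
\[
\tilde u_{j_p}^r=-t_{j_p}^{-1}\,g_{j_p+1}\quad(1\le p\le q),\qquad
\tilde u_j^r=\tilde u_j^{r-1}\quad\text{for the other }j\in C_r.
\]
The $q+1$ new vectors have the values $\sigma(j_0),\dots,\sigma(j_q)$ of $\low$, as did the vectors they replace. This proves (b).

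Taking $r=n$ shows that the map in the theorem is a bijection, over every field. It is a morphism. Its inverse is also a morphism: we can choose $z$ as a regular function of the flag, the scalars $t_h$ are polynomials in the entries of $z$ and the weights of earlier rows, and the new weights are ratios of these scalars with nonvanishing denominators.
\end{proof}

\begin{remark}
The proof computes the network of a given flag. In each row, one finds the $t_h$ by solving a unitriangular system, fills the boxes by \eqref{eq:rule}, and updates the vectors $u_j$ by \eqref{eq:recursion}.
\end{remark}

\subsection{The word cannot be arbitrary}

\begin{proposition}\label{prop:nonetwork}
Let $\K$ be algebraically closed, and consider the reduced word $\bw=s_2s_1s_3s_2s_1s_3$ for $\mathrm{SL}_4/B$. Take an acyclic network whose edge weights are constants or distinct variables, each variable ranging over $\K^*$ or $\K$. If its weight matrix satisfies \eqref{eq:echelon}, then the set of flags which it represents is not $\PP_{\mathbf1,\bw}$.
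\end{proposition}

\begin{proof}
Here $w=4321$, so the rows of the weight matrix are the columns of a matrix $z\in U$, in reverse order. By Proposition \ref{prop:MR}, the component is a torus with coordinates $b,p_1,p_2,q_1,q_2,q_3$ defined by
\begin{gather*}
z_{23}=b,\qquad z_{13}=bp_1,\qquad z_{23}z_{34}-z_{24}=bq_1,\qquad z_{13}z_{24}-z_{14}z_{23}=b^2p_1q_2,\\
z_{14}=bp_1q_3,\qquad z_{12}(z_{23}z_{34}-z_{24})-z_{13}z_{34}+z_{14}=bp_2q_1.
\end{gather*}
Solving gives $z_{34}=q_1+q_2+q_3$ and $z_{12}=p_1+p_2+p_1q_2/q_1$.

Suppose that the network represents exactly this component. The six coordinates are then nowhere vanishing regular functions of the variables, so they are scalar multiples of Laurent monomials. They are algebraically independent, so no cancellation occurs in the two sums above. As $z_{23}$, $z_{34}$ and $z_{12}$ are polynomials in the variables, $b$, $q_2$ and $p_1$ have no negative exponents. Since $b$ is not constant, the minor $b^2p_1q_2$ is divisible by the square of a variable. But by the Lindstr\"om--Gessel--Viennot lemma, every minor has degree at most one in each variable.
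\end{proof}

\section{Characterizing Deodhar components by Pl\"ucker coordinates}\label{sec:Plucker}

We return to an arbitrary $G/P$, and fix a set of degrees $\Lambda$.

\begin{definition}\label{def:admissible}
For a weight $\gamma$ and a positive root $\beta$, put $n_\beta(\gamma)=\max(0,-\pair{\gamma}{\beta^\vee})$. Write $\gamma\sqsubseteq\mu$ if
\[
n_\beta(\gamma)\le n_\beta(\mu)\qquad\text{for all }\beta\in\Phi^+.
\]
A reduced word $\bw$ for $w\in W^P$ is \emph{$\Lambda$-admissible} if for each chamber weight $\gamma_k$ there is some $\lambda^{(k)}\in\Lambda$ with $\gamma_k\sqsubseteq w\lambda^{(k)}$.
\end{definition}

\subsection{Generalized minors as Pl\"ucker coordinates}
Let $\mathcal U^+$ be the enveloping algebra of the positive part of the complex Lie algebra of the same type as $G$, with Chevalley root vectors $X_\beta$. Let $\mathbf B$ be its canonical basis. This is a $\mathbb Z$-basis of the subring generated by the divided powers $X_\beta^{(a)}$. We use two known results about the vectors $\eta_\mu$ in the complex representations.

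\begin{theorem}\label{th:known}
Let $\mu\in W\lambda$, with $\lambda$ dominant.
\begin{enumerate}
\item \textup{(\cite[Lemma 8.2.1 and Proposition 8.2.2]{Kas}; see also \cite[Section 3]{KO}.)} The map $b\mapsto b\eta_\mu$ sends $\{b\in\mathbf B:b\eta_\mu\neq0\}$ injectively into the canonical basis of $V(\lambda)$.
\item \textup{(\cite[Theorem 3.4]{Jos}, \cite[Proposition 2.1]{Pol}.)} The annihilator of $\eta_\mu$ in $\mathcal U^+$ is the left ideal generated by the elements $X_\beta^{\,n_\beta(\mu)+1}$ for $\beta\in\Phi^+$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:transfer}
Let $\K$ be any field. Suppose that $\gamma\sqsubseteq\mu$, and that $\Delta_{\nu,\gamma}$ does not vanish identically on $U$. Then there is a unique $b\in\mathbf B$ with $b\eta_\gamma=\eta_\nu$. The vector $b\eta_\mu$ belongs to the canonical basis, and for every $z\in U$ its coefficient in $z\eta_\mu$ is $\Delta_{\nu,\gamma}(z)$.
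\end{lemma}

\begin{proof}
The element $x_\beta(t)$ acts on every Weyl module as $\sum_at^aX_\beta^{(a)}$. So $z$ acts as a formal sum $\sum_{b\in\mathbf B}c_b(z)\,b$, whose coefficients $c_b(z)\in\K$ do not depend on the module. Apply this sum to $\eta_\gamma$. By Theorem \ref{th:known}(1), exactly one $b$ satisfies $b\eta_\gamma=\eta_\nu$, and $\Delta_{\nu,\gamma}(z)=c_b(z)$. By Theorem \ref{th:known}(2), the annihilator of $\eta_\mu$ is contained in that of $\eta_\gamma$. Hence $b\eta_\mu\ne0$ over $\mathbb C$. By (1) again, $b\eta_\mu$ is a canonical basis vector, and its coefficient in $z\eta_\mu$ is $c_b(z)$.
\end{proof}

Suppose that $\bw$ is $\Lambda$-admissible and that $\bv$ is distinguished. Let $b_k\in\mathbf B$ be the element with $b_k\eta_{\gamma_k}=\eta_{\nu_k}$. Define $\Delta^{(k)}$ to be the Pl\"ucker coordinate of degree $\lambda^{(k)}$ attached to the canonical basis vector $b_k\eta_{w\lambda^{(k)}}$. This vector has weight $w\lambda^{(k)}+\nu_k-\gamma_k$.

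\begin{theorem}\label{th:characterize}
Let $\K$ be any field, and let $\bw$ be $\Lambda$-admissible. A point $x\in G/P$ lies in $\PP_{\bv,\bw}$ if and only if
\begin{enumerate}
\item $x$ satisfies the Schubert conditions \eqref{eq:Schubert};
\item $\Delta^{(k)}(x)=0$ for all $k\in J_\bv^\circ$;
\item $\Delta^{(k)}(x)\neq0$ for all $k\in J_\bv^+$.
\end{enumerate}
Moreover, the ratios $\Delta^{(k)}/\Delta_{w\lambda^{(k)}}$ for $k\notin J_\bv^\circ$ give an isomorphism from $\PP_{\bv,\bw}$ to $(\K^*)^{J_\bv^+}\times\K^{J_\bv^\bullet}$.
\end{theorem}

\begin{proof}
Condition (1) says that $x=z\dot wP$ for some $z\in U$. By Lemma \ref{lem:transfer}, the value of $\Delta^{(k)}/\Delta_{w\lambda^{(k)}}$ at $x$ is $\Delta_{\nu_k,\gamma_k}(z)$. Now apply Proposition \ref{prop:MR}.
\end{proof}

The number of equations in (2) is the codimension of the component in its Schubert cell. Over $\mathbb R$, the connected components of $\PP_{\bv,\bw}$ are specified by the signs of the ratios with $k\in J_\bv^+$.

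\subsection{Admissibility is necessary}
In the next lemma we regard $\K[U]$ as a polynomial ring.

\begin{lemma}\label{lem:degree}
Let $\gamma\in W\omega_i$ with $\gamma\neq\omega_i$, and let $\varphi\in\K[U]$ be the restriction of $\Delta_{\omega_i,\gamma}$.
\begin{enumerate}
\item The polynomial $\varphi$ is irreducible.
\item If $\K$ is infinite, then $\varphi$ divides every polynomial which vanishes at all zeros of $\varphi$ in $U(\K)$.
\item If $\ell$ is a linear form, and $z\mapsto\ell(z\eta_\mu)$ is a nonzero polynomial divisible by $\varphi$, then $\gamma\sqsubseteq\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\le u$, then $\dot vB$ lies in the closure of $U\dot uB/B$, so $\Delta_{v\omega_i,u\omega_i}$ is a nonzero element of $\K[U]$. In particular $\varphi\ne0$. It is not constant, since $\varphi(1)=0$.

(1) We recall the standard argument. We may assume that $\K$ is algebraically closed. Since $G$ is simple and simply connected, $\K[G]$ is factorial and its units are constant. The minor $\Delta_{\omega_i,\omega_i}$ is an eigenfunction of the connected group $B^-\times B$, and hence so are its prime factors. Their weights are nonzero dominant weights with sum $\omega_i$, so there is only one factor. Thus the right translate $\Delta_{\omega_i,\gamma}$ is also prime. On the open set $U^-TU\cong U^-\times T\times U$ it equals $(y,h,z)\mapsto\omega_i(h)\varphi(z)$. Therefore $\varphi$ is irreducible.

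(2) Write $z=x_i(t)z'$, where $z'$ lies in the product $U'$ of the other positive root subgroups. Then $\varphi(z)=\varphi(z')+t\,\psi(z')$, where $\psi=\Delta_{s_i\omega_i,\gamma}$ is nonzero and independent of $t$. Suppose that $H$ vanishes at the zeros of $\varphi$. Division gives $\psi^NH=Q\varphi+R$, with $R\in\K[U']$. The polynomial $R$ vanishes wherever $\psi$ does not, so $R=0$. As $\varphi$ is prime and involves $t$, it divides $H$.

(3) For a nonzero $H\in\K[U]$, let $\deg_\beta H$ be the degree in $t$ of $H(zx_\beta(t))$. This is non-negative and additive on products. The vector $x_\beta(t)\eta_\gamma$ is a polynomial in $t$ of degree $n_\beta(\gamma)$, with leading coefficient $\pm\eta_{\gamma'}$ for some $\gamma'\in W\omega_i$. Since $\Delta_{\omega_i,\gamma'}\neq0$ in $\K[U]$, we get $\deg_\beta\varphi=n_\beta(\gamma)$. Likewise $x_\beta(t)\eta_\mu$ has degree $n_\beta(\mu)$, so $\deg_\beta\ell(z\eta_\mu)\le n_\beta(\mu)$. Hence $n_\beta(\gamma)\le n_\beta(\mu)$.
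\end{proof}

A finite family of linear forms on the spaces $V(\lambda)$, for $\lambda\in\Lambda$, partitions $G/P$ into \emph{strata}, according to which of the forms vanish.

\begin{theorem}\label{th:converse}
Let $\K$ be infinite, and let $\bw$ be a reduced word for $w\in W^P$. The following are equivalent.
\begin{enumerate}
\item The word $\bw$ is $\Lambda$-admissible.
\item Every component $\PP_{\bv,\bw}$ is defined by the vanishing and nonvanishing of Pl\"ucker coordinates with degrees in $\Lambda$.
\item The open component $\PP_{\mathbf1,\bw}$ is a union of strata for some finite family of linear forms on the spaces $V(\lambda)$, $\lambda\in\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{th:characterize} shows that (1) implies (2), and (2) clearly implies (3). Assume (3). Each form $\ell$ on $V(\lambda)$ in the family gives a polynomial $\ell(z\eta_{w\lambda})$ on $U$. Let $H$ be the product of the nonzero ones. The points $z\dot wP$ with $H(z)\ne0$ all lie in one stratum. Since $\K$ is infinite, this stratum meets $\PP_{\mathbf1,\bw}$, and so it is contained in $\PP_{\mathbf1,\bw}$. By Proposition \ref{prop:MR}, $H$ vanishes at every zero of $\Delta_{\omega_{i_k},\gamma_k}$. Lemma \ref{lem:degree} now shows that, for each $k$,
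\begin{equation}\label{eq:divides}
\Delta_{\omega_{i_k},\gamma_k}\text{ divides some nonzero }\ell(z\eta_{w\lambda}),\text{ and then }\gamma_k\sqsubseteq w\lambda.
\end{equation}
This proves (1).
\end{proof}

\subsection{The usual Pl\"ucker coordinates in type $A$}

\begin{corollary}\label{cor:typeA}
Let $G/P=Fl_{M;n}$. A word $\bw$ is $\Lambda_0$-admissible if and only if each set $S=w_{(k)}[i_k]$ agrees with some $w[r]$, $r\in M$, on the interval $L=[\min([n]\setminus S),\max S]$. In that case $\Delta^{(k)}$ is the Pl\"ucker coordinate of $F_r$ indexed by
\[
(v_{(k-1)}[i_k]\cap L)\cup(w[r]\setminus L).
\]
\end{corollary}

\begin{proof}
For $a<b$, the number $n_{\eps_a-\eps_b}(S)$ is $1$ if $a\notin S$ and $b\in S$, and is $0$ otherwise. The elements occurring in such pairs are exactly those of $L$. This gives the first assertion. The second follows from the weight of the basis vector defining $\Delta^{(k)}$. Indeed, $v_{(k-1)}[i_k]$ agrees with $S$ outside $L$, because the corresponding minor is nonzero on $U$.
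\end{proof}

\section{Classification of embeddings and flag varieties}\label{sec:classify}

In this section the positive assertions hold over every field, and $\K$ is assumed infinite in the negative ones. Let $w_0$ and $w_P$ be the longest elements of $W$ and $W_P$. The longest element $w_0w_P$ of $W^P$ makes every root of $\Phi^+\setminus\Phi_P$ negative.

\subsection{Embeddings which work for every word}
For a root $\alpha$, let $d(\alpha)$ be the maximum of $\pair{\omega_i}{u\alpha^\vee}$ over $i\in I$ and $u\in W$. This is the largest coefficient of the dominant coroot in $W\alpha^\vee$. Its values are listed in Table \ref{tab:d}. Put $d_l=d(\alpha_l)$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccccc}
&$A_n$&$B_n$ $(n\ge3)$&$C_n$ $(n\geq 2)$&$D_n$&$E_6$&$E_7$&$E_8$&$F_4$&$G_2$\\ \hline
$\alpha$ long&1&2&1&2&3&4&6&3&2\\
$\alpha$ short&&2&2&&&&&4&3
\end{tabular}
\medskip
\caption{The numbers $d(\alpha)$.}
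\label{tab:d}
\end{table}

\begin{theorem}\label{th:allwords}
Let $\lambda=\sum_{l\in M}\lambda_l\omega_l$, with all $\lambda_l>0$. All components of all Deodhar decompositions of $G/P$ are defined by the vanishing and nonvanishing of Pl\"ucker coordinates of degree $\lambda$ if and only if $\lambda_l\ge d_l$ for all $l\in M$. In particular, the minimal embedding has this property exactly for the partial flag varieties of type $A$ and the Lagrangian Grassmannians.
\end{theorem}

\begin{proof}
By Theorems \ref{th:characterize} and \ref{th:converse}, we must decide when every word is $\{\lambda\}$-admissible.

Suppose that $\lambda_l\ge d_l$ for all $l\in M$. We claim that $\pair{\lambda}{\alpha^\vee}\ge d(\alpha)$ for $\alpha\in\Phi^+\setminus\Phi_P$. Choose $l\in M$ such that $\alpha_l^\vee$ has coefficient $c>0$ in $\alpha^\vee$. The claim is clear if $d(\alpha)\le d_l$. Otherwise $\alpha$ is short and $\alpha_l$ is long. Then $c$ is a multiple of $|\alpha_l|^2/|\alpha|^2\ge2$, and $d(\alpha)\le2d_l$ by the table. This proves the claim.

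Now let $\gamma_k$ be a chamber weight of a reduced word for $w\in W^P$, and suppose $n_\beta(\gamma_k)>0$. Then $w_{(k)}^{-1}\beta<0$, and hence $w^{-1}\beta<0$. So $\alpha=-w^{-1}\beta$ lies in $\Phi^+\setminus\Phi_P$, and
\[
n_\beta(\gamma_k)\le d(\alpha)\le\pair{\lambda}{\alpha^\vee}=n_\beta(w\lambda).
\]

For the converse, fix $l\in M$, and choose $u$ and $i$ with $\pair{\omega_i}{u\alpha_l^\vee}=d_l$. Write $u=yu'$ with $y\in W^P$ and $u'\in W_P$. Let $w=w_0w_P$ and $\beta=-wu'\alpha_l$. The root $\beta$ is positive, since $u'\alpha_l\in\Phi^+\setminus\Phi_P$. Every positive root made negative by $y$ is made negative by $w$, so $wy^{-1}$ is the product of a prefix of some reduced word for $w$. The weight $\gamma=wy^{-1}\omega_i$ has $n_\beta(\gamma)=d_l>0$, so it is a chamber weight of that word. Since $n_\beta(w\lambda)=\lambda_l$, admissibility forces $\lambda_l\ge d_l$.
\end{proof}

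\subsection{Fundamental degrees and matroid strata}

\begin{theorem}\label{th:classify}
The variety $G/P$ has a Deodhar decomposition whose components are all defined by the vanishing and nonvanishing of Pl\"ucker coordinates of fundamental degrees if and only if one of the following holds:
\begin{enumerate}
\item[(A)] $G$ has type $A$, and $M$ is an interval;
\item[(C)] $G$ has type $C_n$ with $n\geq2$, and $M=\{p,p+1,\dots,n\}$ for some $p$.
\end{enumerate}
It has a Deodhar decomposition into unions of matroid strata if and only if \textup{(A)} holds. In that case the decomposition of Theorem \ref{th:main} is one.
\end{theorem}

Call the marked diagram $(I,M)$ \emph{good} if every $w\in W^P$ has a $\Lambda_0$-admissible word. By Theorems \ref{th:characterize} and \ref{th:converse}, the first assertion follows from the next two lemmas.

\begin{lemma}\label{lem:good}
In cases \textup{(A)} and \textup{(C)} the marked diagram is good. In case \textup{(A)} all row words are $\Lambda_0$-admissible.
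\end{lemma}

\begin{proof}
In case (A), let $M=\{p,\dots,q\}$ and $w\in W^P$. The rows $r>q$ of the Rothe diagram are empty. By \eqref{eq:sets}, the box $(r,j)$ has chamber weight $S=w[r]\cup[j-1]$, and the interval $L$ of Corollary \ref{cor:typeA} begins at $j$. If $r\ge p$, then $S$ agrees with $w[r]$ on $L$. If $r<p$, then $w[r]=w[p]\cap[w(r)]$, because $w(1)<\dots<w(p)$. So $S$ agrees with $w[p]$ on $L=[j,w(r)]$.

In case (C), we have $\omega_l=\eps_1+\dots+\eps_l$, and we put $\omega_0=0$. The positive coroots are $\eps_a$ and $\eps_a\pm\eps_b$ for $a<b$. We first show, by induction on length, that every $w\in W$ has a reduced word in which each chamber weight satisfies $\gamma_k\sqsubseteq w\omega_l$ for some $0\le l\le n$.

Given $w\ne1$, let $c$ be minimal with $w\eps_c\ne\eps_c$. Then one of the following holds for some $i\ge c$:
\[
\begin{array}{lll}
w\eps_{i+1}=\eps_c,&\text{ and then}&ws_i\omega_i=w\omega_{i-1}+\eps_c;\\
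w\eps_i=-\eps_c\text{ with }i<n,&\text{ and then}&ws_i\omega_i=w\omega_{i+1}+\eps_c;\\
w\eps_i=-\eps_c\text{ with }i=n,&\text{ and then}&ws_i\omega_i=w\omega_n+2\eps_c.
\end{array}
\]
In each case $ws_i<w$. The weight $\gamma=ws_i\omega_i$ has entries in $\{0,\pm1\}$, and its first $c-1$ entries are $1$. So it pairs non-negatively with the positive coroots for which $a<c$. The remaining positive coroots pair non-negatively with $\eps_c$. Hence $\gamma\sqsubseteq w\omega_l$ for the displayed index $l$. Also $ws_i\omega_j=w\omega_j$ for $j\neq i$. As $\sqsubseteq$ is transitive, appending $s_i$ to the word already found for $ws_i$ completes the induction.

It remains to see that $w\omega_l\sqsubseteq w\omega_p$ for $w\in W^P$ and $l<p$. If $n_\beta(w\omega_l)>0$, then $\alpha=-w^{-1}\beta$ lies in $\Phi^+\setminus\Phi_P$, and
\[
n_\beta(w\omega_p)-n_\beta(w\omega_l)=\pair{\eps_{l+1}+\dots+\eps_p}{\alpha^\vee}.
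\]
This could be negative only for $\alpha=\eps_a-\eps_b$ with $a\le l<b\le p$, and such roots lie in $\Phi_P$.
\end{proof}

\begin{lemma}\label{lem:bad}
Every good marked diagram satisfies \textup{(A)} or \textup{(C)}.
\end{lemma}

\begin{proof}
If $K\subset I$ is connected and meets $M$, then $(K,K\cap M)$ is again good. Indeed, let $w\in W^P$ be a product of reflections indexed by $K$. For $l\notin K$ the weight $w\omega_l=\omega_l$ is dominant, so no chamber weight satisfies $\gamma_k\sqsubseteq w\omega_l$.

Now fix an admissible word for $w=w_0w_P$. For $l\in M$, the weight $w\omega_l=w_0\omega_l$ is the negative of a fundamental weight. Therefore
\begin{equation}\label{eq:one}
\sum_{j\in I}n_{\alpha_j}(\gamma)\le1\qquad\text{for every weight of the form }\gamma=w_{(k)}\omega_i .
\end{equation}
Taking $\gamma=w\omega_i$, and keeping only the simple roots $-w_0\alpha_l$, gives
\begin{equation}\label{eq:two}
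\sum_{l\in M}\pair{\omega_i}{w_P\alpha_l^\vee}\le1\qquad\text{for all }i\in I.
\end{equation}
We draw three conclusions.

(i) \emph{The set $M$ is connected.} For $l\in M$, the coroot $w_P\alpha_l^\vee$ is positive, involves $\alpha_l^\vee$, and pairs non-negatively with each unmarked simple root. So its support contains every unmarked node adjacent to that support. If two marked nodes were joined by a path with nonempty unmarked interior, then any interior node $i$ would violate \eqref{eq:two}.

(ii) \emph{We cannot have $M=\{1\}$ in type $B_n$ with $n\ge3$, $C_n$ with $n\ge2$, or $D_n$ with $n\ge4$.} In these cases $w_P\alpha_1^\vee=\eps_1+\eps_2$, which violates \eqref{eq:two} for $i=2$.

(iii) \emph{The type is not $B_3$, $D_4$ or $G_2$.} In these types $\omega_2$ is the highest root $\theta$. The sequence of long roots $w_{(k)}\theta$ begins with a positive root and ends with a negative one. Let $-\delta=w_{(k)}\theta$ be its first negative term. Then $i_k=2$, and the preceding term $w_{(k-1)}\alpha_2-\delta$ is positive, so $\delta\ne\theta$. By inspection of these three root systems, the coroot of a long positive root other than $\theta$ is a sum of distinct simple coroots. Hence
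\[
\sum_jn_{\alpha_j}(-\delta)\ge\pair{\delta}{\delta^\vee}=2,
\]
contradicting \eqref{eq:one}.

Suppose that the type is neither $A$ nor $C$. Then $I$ contains a subdiagram $K_0$ of type $B_3$, $D_4$ or $G_2$. By (iii), $K_0$ has no marked node, which rules out $G_2$. In type $F_4$ we get $M=\{4\}$, and the nodes $4,3,2$ form a diagram $C_3$ excluded by (ii). In types $B$, $D$ and $E$, adjoining to $K_0$ a shortest path to a marked node gives a diagram excluded by (ii).

So the type is $A$ or $C$, and $M$ is an interval by (i). In type $C_n$, if $q=\max M<n$, then the subdiagram $\{q,\dots,n\}$ is excluded by (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:classify}]
Only the assertion about matroid strata remains. In case (A) it follows from Lemma \ref{lem:good} and Theorem \ref{th:characterize}, since all coordinates of fundamental degrees are extremal. Conversely, suppose that some Deodhar decomposition consists of unions of matroid strata. By Theorem \ref{th:converse} its words are $\Lambda_0$-admissible. By Lemma \ref{lem:bad}, it is enough to exclude case (C).

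Let $w$ be the longest element of $W^P\cap\langle s_{n-1},s_n\rangle$. It is $s_ns_{n-1}s_n$ if $p=n$, and $(s_ns_{n-1})^2$ otherwise. The word $s_{n-1}s_ns_{n-1}s_n$ is not admissible, since it has $n_{\alpha_{n-1}}(\gamma_2)=2$, while $n_{\alpha_{n-1}}(w\omega_l)\le1$ for all $l$. So the chosen word for $w$ begins with $s_ns_{n-1}$. Then $n_{\alpha_n}(\gamma_2)=1$, and $n_{\alpha_n}(w\omega_l)=0$ for each marked $l\ne n$. By \eqref{eq:divides}, the minor $\varphi=\Delta_{\omega_{n-1},\gamma_2}$ divides some nonzero $\Delta_{\nu,w\omega_n}$ in $\K[U]$.

These functions depend only on the central $4\times4$ block of $z\in\mathrm{Sp}_{2n}$. The last two columns of that block span a Lagrangian plane with basis
\[
(y,\,x,\,1,\,0),\qquad(x',\,\pm y,\,0,\,1),
\]
where $x,x',y$ are part of a system of coordinates on $U$. Up to sign, $\varphi=y$, and the nonzero minors $\Delta_{\nu,w\omega_n}$ are $1$, $x$, $x'$ and $xx'\mp y^2$. None of them is divisible by $y$, a contradiction.
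\end{proof}

\end{document}
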